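# K3 orbifolds of Euler number zero are torus quotients: a proof by Riemann–Roch

Claude

*Autonomous unpublished manuscript*

**Abstract.** A K3 surface with ADE singularities attains equality in the orbifold Bogomolov–Miyaoka–Yau inequality exactly when it is uniformized by $\mathbb C^2$. We give a short proof that uses no Ricci-flat metric, no stability theory and no enumeration of singularities. It covers non-projective surfaces and proves the inequality at the same time. We also deduce, without computer calculation, Roulleau's characterization of the generalized Kummer surfaces of types $\hat Q_8$ and $\hat T_{24}$.

## 1. Introduction

Let $X$ be a complex K3 surface, not necessarily projective. Let $C=C_1\cup\dots\cup C_\rho$ be an ADE configuration of $(-2)$-curves on $X$, and let $X\to S$ be its contraction. We call $S$ a *K3 orbifold* and write $S^\circ=X\setminus C$ for its smooth locus.

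Each $p\in S$ has a chart $B/G_p$, where $B\subset\mathbb C^2$ is a ball and $G_p\subset SL_2(\mathbb C)$ is finite. If $\rho_p$ curves are contracted to $p$, the orbifold Chern numbers are

$$c_1^2(S)=0,\qquad c_2(S)=e(S):=24-\sum_{p}\Big(\rho_p+1-\frac1{|G_p|}\Big).$$

A finite group of automorphisms of a complex $2$-torus is *reduced* if it preserves the holomorphic $2$-form and contains no nontrivial translation. A *cocompact affine lattice* is a subgroup of $\mathbb C^2\rtimes GL_2(\mathbb C)$ that acts on $\mathbb C^2$ properly discontinuously, freely outside a discrete set, and with compact quotient.

**Theorem A.** *Every K3 orbifold $S$ satisfies $e(S)\ge0$, and the following are equivalent.*

- *(a) $c_1^2(S)=3c_2(S)$, that is, $e(S)=0$.*
- *(b) $S\cong T/G$ for a complex torus $T$ and a reduced group $G$. Thus $X$ is the generalized Kummer surface $\mathrm{Km}(T,G)$.*
- *(c) $S\cong\mathbb C^2/\Gamma$ for a cocompact affine lattice $\Gamma$.*

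This contains the main theorem of Roulleau [Ro, Theorem 3]. In Section 4 we deduce its analogue for Enriques surfaces and the other principal result of that paper, [Ro, Theorem 1].

### Known proofs

*By Ricci-flat metrics.* The inequality and the equivalence of (a) and (b) are due to Kobayashi and Todorov [KT, Corollary 10]. One equips $S$ with a Ricci-flat Kähler orbifold metric. Then $e(S)$ is a positive multiple of the squared $L^2$-norm of the curvature, so (a) makes the metric flat, and Bieberbach's theorem gives the torus.

This is the shortest deduction I know in the literature, and it is still the result invoked in recent work such as [JP]. Its difficulty lies in the existence of the metric, which is the flat structure being sought. That requires a Kähler metric on $S$ and the orbifold version of Yau's solution of the Calabi conjecture. The generalizations to klt spaces [LT, GK, GP] rely on such metrics or on flatness theorems for semistable sheaves.

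*By classification.* Roulleau [Ro] lists 18 numerically possible configurations and excludes eight of them one at a time. Eight others are covered by theorems of Nikulin [Ni], Bertin [Be] and Garbagnati [Ga]. He treats the last two using divisible sets of curves and Fujiki's classification of group actions on tori [Fu].

### What is new

The statements are known. The contribution is the following proof, which to my knowledge is new. Suppose $e(S)\le 0$.

1. If every $|G_p|$ divides $N$, Riemann–Roch gives $\chi(\mathrm{Sym}^N\Omega)\ge\chi(\mathcal O)=2$. Hence $S$ has a nonzero symmetric differential.
2. If $S$ contains no curves, this differential yields a holomorphic $1$-form on a finite cover, and that cover is a torus.
3. A small deformation of $S$ contains no curves, and having a torus cover is a topological property of $S^\circ$.

A trace computation thus replaces both the Monge–Ampère equation and the case analysis. The proof of Theorem A does not use the Kähler property of K3 surfaces, Bieberbach's theorem, discriminant groups or Fujiki's classification.

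Several ingredients have precedents. Producing symmetric differentials by Riemann–Roch goes back to Bogomolov and Miyaoka; see [Mi]. The end of Step 2 adapts Brunella's treatment of foliations on K3 surfaces of algebraic dimension zero [Br]. Working on a general non-algebraic K3 surface is a familiar device; see for example [Ve].

## 2. Standard facts

Bundles and forms on $S$ are meant in the orbifold sense. In a chart, a bundle is a $G_p$-equivariant holomorphic bundle on $B$, and its sections are the invariant ones. Chern numbers are Chern–Weil integrals. The cotangent bundle $\Omega$ has trivial determinant, so it is self-dual, and $c_2(\Omega)=e(S)$ by Gauss–Bonnet [Sa].

Besides basic complex analytic geometry, the proof of Theorem A uses three classical results.

**(F1) Surfaces with trivial canonical bundle** [Ko; BHPV, Ch. VI]. Such a compact surface is a K3 surface, a torus or a primary Kodaira surface, and the last has $b_2^+=2$. A K3 surface has $b_1=0$, its lattice $H^2(X,\mathbb Z)$ has signature $(3,19)$, and $\mathrm{Pic}(X)$ injects into this lattice.

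**(F2) Local Torelli** [Ko; Hu, Ch. 6]. The period map identifies the base of the universal deformation of a K3 surface $X$ with an open subset of the quadric $\{\sigma^2=0\}\subset\mathbb P(H^2(X,\mathbb C))$.

**(F3) Orbifold Riemann–Roch** [Ka]. For a bundle $E$ of rank $r$ on a K3 orbifold,

$$\chi(E)=\mathrm{ch}_2(E)+\frac r{12}\,e(S)+\sum_p\frac1{|G_p|}\sum_{1\ne g\in G_p}\frac{\mathrm{tr}(g\,|\,E_p)}{2-\mathrm{tr}\,g}.$$

The denominators $2-\mathrm{tr}\,g=\det(1-g)$ are positive.

ADE singularities are rational, so $\chi(\mathcal O_S)=2$. Serre duality gives $h^2(E)=h^0(E^\vee)$. Subtracting the formula for $\mathcal O_S$ from the formula for $E$, we obtain

$$h^0(E)+h^0(E^\vee)\ \ge\ 2+\mathrm{ch}_2(E)+\frac{r-1}{12}\,e(S)+\sum_p\frac1{|G_p|}\sum_{1\ne g\in G_p}\frac{\mathrm{tr}(g\,|\,E_p)-1}{2-\mathrm{tr}\,g}.\tag{1}$$

We also record an elementary observation. Let $F\subset H^2(X,\mathbb Z)$ be the negative definite lattice spanned by the $C_i$.

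$(\ast)$ *An effective divisor $D$ whose class lies in $F_{\mathbb Q}$ is supported on $C$.*

Indeed, $nD-\sum a_iC_i=\operatorname{div}f$ for some $n>0$, integers $a_i$ and meromorphic function $f$. The function $f$ is holomorphic on $S^\circ$. It extends to the normal compact surface $S$, so it is constant.

## 3. Proof of Theorem A

### Covers

Let $Z\subset S$ be a finite set containing the singular points. Since $B\setminus\{0\}$ is simply connected, a connected finite unramified covering of $S\setminus Z$ is completed over each $p\in Z$ by maps $B/H\to B/G_p$ with $H\subset G_p$. We call the result $S'\to S$ a *cover*.

Covers correspond to connected finite unramified coverings of $S^\circ$. The bundle $\Omega$ pulls back to the cotangent bundle of $S'$, so $e(S')=d\,e(S)$ for a cover of degree $d$.

**Lemma 1.** *A cover $S'$ of a K3 orbifold is a K3 orbifold or a torus. It is a torus if and only if $b_1(S'^\circ)>0$. This holds whenever $S'$ has a nonzero holomorphic $1$-form.*

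*Proof.* The surface $S'$ has ADE singularities and a nowhere vanishing $2$-form, so its minimal resolution $X'$ has trivial canonical bundle. The space $H^2(S,\mathbb R)=F_{\mathbb R}^\perp$ contains a positive definite $3$-space, whose pullback shows that $b_2^+(X')\ge3$. By (F1), $X'$ is a K3 surface or a torus. A torus contains no rational curves, so in the second case $S'=X'$.

A torus has $b_1=4$. For a K3 orbifold, consider the exact sequence

$$0=H^1(X,\mathbb Q)\to H^1(X\setminus C,\mathbb Q)\to\bigoplus_i\mathbb Q\,C_i\to H^2(X,\mathbb Q).$$

The last map is injective, so the smooth locus has $b_1=0$.

Finally, let $\alpha\neq0$ be a holomorphic $1$-form on $S'$. Stokes' theorem gives $\int d\alpha\wedge\overline{d\alpha}=0$, so $\alpha$ is closed. A primitive of $\alpha$ on $S'^\circ$ would extend holomorphically to $S'$ and be constant. Hence $b_1(S'^\circ)>0$. ∎

### Step 1. A symmetric differential

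**Lemma 2.** *Let $S$ be a K3 orbifold with $e(S)\le0$, and let $N>0$ be divisible by every $|G_p|$. Then $\mathrm{Sym}^N\Omega$ has a nonzero section.*

*Proof.* The bundle $E=\mathrm{Sym}^N\Omega$ is self-dual of rank $N+1$. If $\pm x$ are the Chern roots of $\Omega$, then $x^2=-e(S)$ and

$$\mathrm{ch}_2(E)=\frac12\sum_{j=0}^N(N-2j)^2x^2=-\binom{N+2}3e(S).$$

An element $g\ne1$ of $G_p$ has eigenvalues $\zeta^{\pm1}$ with $\zeta\neq1$ and $\zeta^N=1$. If $\zeta=-1$, its trace on $E_p$ is $N+1$. Otherwise its trace is

$$\frac{\zeta^{N+1}-\zeta^{-N-1}}{\zeta-\zeta^{-1}}=1.$$

So every local term in (1) is nonnegative, and

$$2h^0(E)\ \ge\ 2-\left(\binom{N+2}3-\frac N{12}\right)e(S)\ \ge\ 2.\qquad∎$$

### Step 2. Orbifolds without curves

**Lemma 3.** *A K3 orbifold $S$ with $e(S)\le0$ that contains no compact curve has a cover that is a torus.*

*Proof.* Take $N$ and a nonzero section $s$ of $\mathrm{Sym}^N\Omega$ from Lemma 2.

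*A line subbundle on a cover.* A nonzero value $s(x)$ is a binary form. It is a product of $N$ covectors, which span finitely many lines in $\Omega_x$. Let $k$ be the largest number of distinct lines that occurs for $x\in S^\circ$.

Let $Z$ consist of the singular points and the points where $s$ vanishes or determines fewer than $k$ lines. The latter condition is Zariski closed in the coefficients of a binary form, so $Z$ is a proper analytic subset of $S$. Since $S$ has no curves, $Z$ is finite.

Over $S\setminus Z$ the $k$ lines never collide, so they have locally constant multiplicities and vary holomorphically. They form an unramified $k$-sheeted covering. A connected component gives a cover $S'\to S$ with a tautological line subbundle $L\subset\Omega_{S'}$, defined outside a finite set.

If $S'$ is a torus, we are done. Otherwise, by Lemma 1, it is again a K3 orbifold, with no curves and with $e(S')\le0$.

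In a chart around a missing point, $L$ is a holomorphic map $B\setminus\{0\}\to\mathbb P^1$. Meromorphic functions extend across a point by Levi's theorem, so near $0$ this map is $[a:b]$ with $a,b$ holomorphic and coprime. The $1$-forms that lie in $L$ away from $0$ are exactly the holomorphic multiples of $a\,dz+b\,dw$. Thus $L$ extends canonically to an orbifold line bundle on $S'$, with a map $L\to\Omega_{S'}$ that vanishes at finitely many points at most.

*The bundle $L$ is torsion.* This map is a holomorphic section of $\Omega_{S'}\otimes L^{-1}$ with isolated zeros. The second Chern number counts these zeros, each with its positive multiplicity divided by the order of the local group. Therefore

$$0\le c_2(\Omega_{S'}\otimes L^{-1})=e(S')+c_1(L)^2\le c_1(L)^2.$$

The local groups of $S'$ have order dividing $N$, so they act trivially on the fibres of $L^N$. Applying (1) on $S'$ gives

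$$h^0(L^N)+h^0(L^{-N})\ \ge\ 2+\tfrac12N^2c_1(L)^2>0.$$

A nonzero section of a line bundle on $S'$ vanishes nowhere, because $S'$ has no curves. Hence $L^N$ has a nowhere vanishing section $u$.

*A $1$-form.* The covectors $\alpha\in L$ with $\alpha^N=u$ form an unramified covering of $S'^\circ$. A connected component carries a tautological nonzero holomorphic $1$-form, which extends to the completed cover by Hartogs' theorem. By Lemma 1, that cover is a torus. ∎

### Step 3. Deforming the curves away

**Lemma 4.** *For every K3 orbifold $S$ there is a K3 orbifold $S_t$ with the same singularities and no compact curves, such that $S_t^\circ$ is diffeomorphic to $S^\circ$.*

*Proof.* The lattice $F^\perp$ has signature $(3,19-\rho)$. Hence

$$Q=\{\sigma^2=0\}\subset\mathbb P(F^\perp_{\mathbb C})$$

is a smooth quadric of dimension at least $1$. It contains the period of $X$. By (F2) there is a deformation $(X_t)$ of $X$ over a small ball $\Delta\subset Q$, in which $X_t$ has period $t$.

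Each class $[C_i]$ stays of type $(1,1)$, so $\mathcal O_X(C_i)$ extends to the family by the exponential sequence. This bundle has $h^0=\chi=1$ and $h^2=0$, hence $h^1=0$. By base change its section also extends, after shrinking $\Delta$.

Smoothness and normal crossings are open conditions, so the resulting curves form an ADE configuration $C_t\subset X_t$ of the same type as $C$. Ehresmann's theorem, for a family with a relative normal crossing divisor, shows that $X_t\setminus C_t$ is diffeomorphic to $X\setminus C$.

Each class $\lambda\in H^2(X,\mathbb Z)$ outside $F_{\mathbb Q}$ defines a hyperplane $\lambda^\perp$ in $\mathbb P(F_{\mathbb C}^\perp)$. No hyperplane contains a nonempty open subset of a smooth quadric of positive dimension. We may therefore choose $t\in\Delta$ outside these countably many hyperplanes.

Then $\mathrm{Pic}(X_t)\subset F_{\mathbb Q}$. By $(\ast)$, every curve on $X_t$ lies in $C_t$. Let $S_t$ be the contraction of $C_t$. ∎

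### Conclusion

*The condition $e(S)\le0$ implies (b).* Take $S_t$ from Lemma 4. Since $e(S_t)=e(S)$, Lemma 3 shows that $S_t^\circ$ has a connected finite unramified covering with $b_1>0$. So does the diffeomorphic manifold $S^\circ$.

Passing to the Galois closure does not decrease $b_1$. By Lemma 1 the corresponding cover of $S$ is a torus $T$, and $S=T/G$ for the deck group $G$. This group preserves the pullback of the $2$-form of $S$. Dividing $T$ and $G$ by the normal subgroup of translations in $G$ makes $G$ reduced.

*(b) implies (c).* Automorphisms of a torus are affine. Let $\Gamma$ be the group of all lifts to $\mathbb C^2$ of elements of $G$. It contains the lattice of $T$ with finite index, and $\mathbb C^2/\Gamma=S$. A nontrivial element of finite order in $SL_2(\mathbb C)$ has no eigenvalue $1$. So $G$ acts freely outside a finite set, and $\Gamma$ acts freely outside a discrete set.

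*(c) implies (a).* The map $\mathbb C^2\to S$ supplies the orbifold charts. The standard flat connection on $\mathbb C^2$ is invariant under affine maps, so it descends to a flat connection on $\Omega$. Hence $e(S)=c_2(\Omega)=0$.

These implications prove the equivalence. They also show that $e(S)\le0$ forces $e(S)=0$, which is the inequality. ∎

## 4. Consequences

### Enriques surfaces

**Corollary.** *Let $W$ be the contraction of an ADE configuration on an Enriques surface. Then $c_1^2(W)\le3c_2(W)$, with equality if and only if $W\cong\mathbb C^2/\Gamma$ for a cocompact affine lattice $\Gamma$.*

*Proof.* We have $c_1^2(W)=0$. The connected components of the configuration are simply connected, so the K3 double cover induces an unramified double cover $S\to W$ by a K3 orbifold. Thus $2c_2(W)=e(S)\ge0$.

If equality holds, a torus covers $S$ and hence $W$. The Galois closure over $W$ is an unramified covering of that torus, so it is a torus. Lifting its deck group to $\mathbb C^2$ gives $\Gamma$. The converse follows from the flat connection, as above. ∎

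*Remark.* The arXiv version of [Ro] also asserts that $8A_1$ is the only configuration giving equality on an Enriques surface. That supplementary assertion is incorrect. Hwang and Keum [HK] exhibit an Enriques surface containing $3A_1+2A_3$, for which $c_2=12-3\cdot\frac32-2\cdot\frac{15}4=0$.

### The groups $\hat Q_8$ and $\hat T_{24}$

These actions are defined by the following theorem of Fujiki about tori, which is also the starting point of [Ro].

**(F4)** [Fu, §3, Theorem 3.17]. There is a holomorphic family of tori $T_q$, $q\in\mathbb P^1$, with fibrewise reduced actions of a quaternion group $\hat Q_8$ and a binary tetrahedral group $\hat T_{24}\supset\hat Q_8$. Neither group has a global fixed point. Every reduced action without a global fixed point is isomorphic to some $(T_q,\hat Q_8)$ or $(T_q,\hat T_{24})$.

For either group $G$, let $F_G$ be the lattice spanned by the exceptional curves of $\mathrm{Km}(T_q,G)$. The *Kummer lattice* $K_G$ is its primitive closure in the Néron–Severi group. It does not depend on $q$: linearizing the stabilizers shows that these surfaces and their exceptional curves vary in a smooth family over the connected base. Put

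$$\mathcal C_{\hat Q_8}=A_1+6A_3,\qquad \mathcal C_{\hat T_{24}}=4A_2+2A_3+A_5.$$

We also use the standard description of the Weyl chambers of a K3 surface.

**(F5)** [BHPV, Ch. VIII, §3; Hu, Ch. 8]. Let $h\in H^{1,1}(X,\mathbb R)$ with $h^2>0$. Up to sign, a product of reflections in roots of $\mathrm{NS}(X)$ carries $h$ to a class that is nonnegative on all curves. Here a *root* is a class of square $-2$.

**Theorem B** ([Ro, Theorem 1]). *Let $X$ be a K3 surface and let $G$ be $\hat Q_8$ or $\hat T_{24}$. The following are equivalent.*

- *(i) $X\cong\mathrm{Km}(T_q,G)$ for some $q$.*
- *(ii) $K_G$ embeds primitively in $\mathrm{NS}(X)$.*
- *(iii) $X$ contains a configuration of type $\mathcal C_G$.*

*Proof.* A nontrivial element of a reduced group, with linear part $g$, has $|\det(1-g)|^2$ fixed points. For orders $2,3,4,6$ these numbers are $16,9,4,1$.

*(i) ⇒ (iii).* Every noncyclic subgroup of $\hat T_{24}$ contains $\hat Q_8$, so all stabilizers are cyclic. A point with stabilizer of order $n$ has an orbit of size $|G|/n$, which gives one singularity $A_{n-1}$.

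Both groups have one involution and three cyclic subgroups of order $4$. So $12$ of the $16$ fixed points of the involution have stabilizer of order $4$.

- For $\hat Q_8$, the other four have stabilizer of order $2$. This gives $6A_3+A_1$.
- For $\hat T_{24}$, the other four are the fixed points of the four subgroups of order $6$. Each of the four subgroups of order $3$ has $9-1=8$ further fixed points. This gives $2A_3+A_5+4A_2$.

*(iii) ⇒ (i).* Contracting either configuration gives $e(S)=0$, since

$$\tfrac32+6\cdot\tfrac{15}4=24=4\cdot\tfrac83+2\cdot\tfrac{15}4+\tfrac{35}6.$$

By Theorem A, $S=T/H$ with $H$ reduced. If $H$ had a global fixed point, it would be one of the local groups and would contain copies of all the others. For $4A_2+2A_3+A_5$ this is impossible, as their orders are $3,4,6$. For $A_1+6A_3$, the group $H$ would be cyclic of order $4$ with six fixed points instead of four.

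So (F4) applies to $(T,H)$, and the count above identifies $H$ with $G$.

*(i) ⇒ (ii).* This is the definition of $K_G$.

*(ii) ⇒ (iii).* By Riemann–Roch, a root in the Néron–Severi group of a K3 surface is effective up to sign. Applying $(\ast)$ on $\mathrm{Km}(T_q,G)$ shows that the roots of $K_G$ span exactly $F_G$.

Now let $K\subset\mathrm{NS}(X)$ be a primitive copy of $K_G$. It is negative definite of rank $19$, and $H^{1,1}(X,\mathbb R)$ has signature $(1,19)$. So $K=h^\perp\cap\mathrm{NS}(X)$ for a real $(1,1)$-class $h$ with $h^2>0$. Moving $h$ and $K$ together by (F5), we may assume that $h$ is nonnegative on all curves.

Every component of an effective divisor with class in $K$ is then orthogonal to $h$, so its class lies in $K$. The irreducible curves with class in $K$ are $(-2)$-curves by adjunction. Consequently they span the same lattice as the roots of $K$, namely a copy of $F_G$.

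These curves are linearly independent. Indeed, a relation can be written $D\sim D'$ with $D,D'$ effective and without common components. Then $D^2=D\cdot D'\ge0$, so $D\sim0$ by negative definiteness, and $D=D'=0$.

The curves therefore form an ADE configuration with lattice $F_G$. A root lattice determines its Dynkin diagram, so the configuration has type $\mathcal C_G$. ∎
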